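\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,booktabs,hyperref,relsize}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\syn}{\mathrm{syn}}
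\newcommand{\idR}{\iota_{\mathrm{dR}}}
\newcommand{\iHT}{\iota_{\mathrm{HT}}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp congruences of first syntomic cohomology groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field of ramification degree $e$. Min showed that, for $n$ large, a congruence modulo $p^{2n}$ between reflexive $F$-gauges over $\cO_K$ identifies their first syntomic cohomology groups modulo $p^n$. We prove that, for every $n$, a congruence modulo $p^n$ makes these groups isomorphic, and a congruence modulo $p^{n+a}$ identifies them canonically. The congruence of $F$-gauges follows in turn from a congruence of Galois representations that is deeper by a constant. We also bound the cokernel of the map to the Bloch--Kato Selmer group in terms of $K$ and the largest Hodge--Tate weight alone.

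All three constants are logarithmic in $e$ and linear in the weights. They are optimal in all weights for $K=\Q_p(\zeta_{p^\nu})$, $p^\nu>2$. For every $K$ with $e\geq p-1$ they have the optimal order of magnitude.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite extension $K/\Q_p$ with residue field $k$ and ramification degree $e$, and put $K_0=W(k)[1/p]$. A \emph{crystalline lattice} is a $G_K$-stable $\Z_p$-lattice $T$ in a crystalline representation. By \cite{BS} and \cite[Theorem 6.6.13]{Bha}, \'etale realization is an equivalence from reflexive $F$-gauges on $\cO_K$ to crystalline lattices. We denote its inverse by $T\mapsto M(T)$, and write $H^i_\syn(M)=H^i(\cO_K^{\mathrm{Syn}},M)$. The word ``weight'' means Hodge--Tate weight, and $\Z_p(1)$ has weight $-1$.

A question of Greenberg asks how the Selmer groups of congruent representations are related. For the local groups $H^1_f(K,T)$ it was studied by Iovita--Marmora \cite{IM} when the ramification and the weights are small. Min \cite{Min} lifts these restrictions by passing to syntomic cohomology. His two main local results are as follows.
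\begin{itemize}
\item The map $H^1_\syn(M(T))\to H^1_f(K,T)$ is injective. Its cokernel is killed by a power of $p$ depending on $e$ and on the whole multiset of weights \cite[Theorem 1]{Min}.
\item Let $M,N$ be reflexive with weights $\geq r_1$. For $n\geq a(e,r_1)$, an isomorphism $M/p^{2n}\cong N/p^{2n}$ induces $H^1_\syn(M)/p^n\cong H^1_\syn(N)/p^n$ \cite[Theorem 2]{Min}.
\end{itemize}
The exponents in both results grow at least linearly in $e$, unless they vanish. In this paper we look for the true size of these exponents and for the true depth of congruence. We also remove the need to assume a congruence of $F$-gauges.

\subsection{Local results}

Let $\nu\geq0$ be the least integer with $e<p^\nu(p-1)$, so that $\nu=\lfloor\log_p\frac{pe}{p-1}\rfloor$. Let $\delta\geq0$ be the least integer such that $p^\delta$ lies in the different of $K/\Q_p$. Then $\delta\leq v_p(e)+1\leq\nu+1$. For an integer $j\geq0$ put $\sigma=\lfloor\frac{ej}{p-1}\rfloor$, and define two constants by the following table.
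\begin{center}
\begin{tabular}{llll}
\toprule
&$K$&$a_K(j)$&$s_K(j)$\\
\midrule
(U)&$K_0$, with $p>2$&$\sigma+v_p(\sigma!)$&$a_K(j)+v_p(j!)$\\
(C)&$K_0(\zeta_{p^\nu})$, with $p^\nu>2$&$\nu j+v_p(j!)$&$a_K(j)$\\
(G)&any other field&$(\nu+\delta+4)j+2v_p(j!)$&$a_K(j)+2j$\\
\bottomrule
\end{tabular}
\end{center}

\begin{mainthm}\label{A}
If the weights of a crystalline lattice $T$ are all $\leq j$, then $p^{s_K(j)}$ kills the cokernel of
\[H^1_\syn(M(T))\hookrightarrow H^1_f(K,T).\]
\end{mainthm}

\begin{rmk}
Neither the rank nor the smallest weight enters the bound. The exponent in \cite[\S3]{Min} depends on both, and is at least $j\sigma$ when the largest weight is $j$. The case $j=0$ of Theorem \ref{A} is due to \v Coupek--Gazaki--Marmora \cite[Corollary A.9]{CGM}. In case (U) we get an isomorphism as soon as all weights are $\leq p-2$, however negative they are.
\end{rmk}

Our main result is the following congruence theorem. Note that $H^1_\syn(M)/p^n$ is a subgroup of $H^1_\syn(M/p^n)$.

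\begin{mainthm}\label{B}
Let $M,N$ be reflexive $F$-gauges and let $n\geq1$.
\begin{enumerate}
\item If $M/p^n\cong N/p^n$, then the groups $H^1_\syn(M)/p^n$ and $H^1_\syn(N)/p^n$ are isomorphic.
\item Suppose that the weights of $M$ and $N$ are all $\geq-j-1$, and put $a=a_K(j)$. Then $p^a$ kills $H^2_\syn(M)$ and $H^2_\syn(N)$. For any morphism $\alpha:M/p^{n+a}\to N/p^{n+a}$, the induced map $H^1_\syn(M/p^n)\to H^1_\syn(N/p^n)$ restricts to a map
\[f_\alpha:H^1_\syn(M)/p^n\to H^1_\syn(N)/p^n.\]
Thus $f_\alpha$ is functorial in $\alpha$, and is an isomorphism if $\alpha$ is.
\end{enumerate}
\end{mainthm}

\begin{rmk}\label{old}
Min's threshold is the exponent for $H^2_\syn$ that he extracts from the work of Pentland \cite{Pen}. The formula in \cite[Proposition 2.2]{Min} simplifies to $a(e,-j-1)=\sigma+v_p(\sigma!)$. So in case (U) our bound on $H^2_\syn$ is theirs; the gain is for large $e$. The construction of $f_\alpha$ works with any $a$ such that $p^aH^2_\syn(N)=0$, so one may always use the smaller of the two constants. For effective $F$-gauges, where $H^2_\syn$ vanishes, see also Du--Zhao \cite{DZ}.
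\end{rmk}

In \cite[Theorem 3]{Min}, congruences of $F$-gauges are detected on Breuil--Kisin modules with Galois action and Nygaard filtration. The next theorem detects them on Galois representations.

\begin{mainthm}\label{C}
Let $T_1,T_2$ be crystalline lattices such that the weights of $\mathrm{Hom}(T_1,T_2)$ are all $\leq j$. Let $n\geq1$ and $s=s_K(j)$. For every $G_K$-equivariant map $f:T_1/p^{n+s}\to T_2/p^{n+s}$, there is a unique morphism $M(T_1)/p^n\to M(T_2)/p^n$ whose \'etale realization is $f\bmod p^n$.
\end{mainthm}

\begin{rmk}
For finite flat group schemes, results of this kind are due to Raynaud \cite{Ray}, Bondarko \cite{Bon} and Vasiu--Zink \cite{VZ}; the integer $\nu$ is Bondarko's constant. Liu \cite{Liu} proved such a result for torsion Breuil--Kisin modules of any height, with a much larger constant.
\end{rmk}

Theorems \ref{B} and \ref{C} combine to a statement with a purely Galois-theoretic hypothesis.

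\begin{cor}
Let $T_1,T_2$ be crystalline lattices with weights in $[r_1,r_d]$. Put $s=s_K(r_d-r_1)$ and $a=a_K(\max\{0,-r_1-1\})$. If $T_1/p^{n+s}\cong T_2/p^{n+s}$, then
\[H^1_\syn(M(T_1))/p^n\cong H^1_\syn(M(T_2))/p^n.\]
A congruence modulo $p^{n+a+s}$ induces such an isomorphism functorially.
\end{cor}

In the same way, the congruences of $F$-gauges assumed in the global result \cite[Theorem 4]{Min} exist automatically once the Galois congruence is deeper by a constant. In the example of \cite[\S5]{Min} one has $K=\Q_{31}(\zeta_{31^m})$ and weights in $[-30,30]$. There the threshold $29(31^m-1)/30$ drops to $29m$, and the exponent for the cokernel drops from at least $900\cdot31^{m-1}$ to $30m$.

\subsection{Optimality}

\begin{mainthm}\label{D}
Put $b=\nu j+v_p(j!)$ if $e\geq p-1$, and $b=\sigma+v_p(\sigma!)$ if $e$ divides $p-1$. Then each of Theorems \ref{A}, \ref{B}(2) and \ref{C} becomes false if its constant is replaced by a non-negative integer smaller than $b$. The existence of $f_\alpha$ in Theorem \ref{B}(2), and that of the morphism in Theorem \ref{C}, then fail for every $n\geq1$, already for isomorphisms.
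\end{mainthm}

This has the following consequences.
\begin{itemize}
\item In case (C), all three theorems are optimal for every $j$.
\item In case (U), Theorem \ref{B}(2) is optimal for every $j$, and $s_K(j)$ is at most twice the optimal value. By Remark \ref{old}, the optimal depth in Theorem \ref{B}(2) is $n+\sigma+v_p(\sigma!)$ whenever $e$ divides $p-1$.
\item For every $K$ with $e\geq p-1$, the three optimal constants lie between $\nu j$ and $(\nu+v_p(e)+9)j$. For tamely ramified $K$ they are therefore $j\log_pe+O(j)$, with an absolute implied constant.
\end{itemize}
We do not determine the exact optimum for the remaining fields. In particular, we do not know whether the term $\delta j$ in case (G) is needed for wildly ramified $K$.

The three upper bounds all come from one statement about ideals, Proposition \ref{ideal}. Ideals $J\subseteq W(k)[[u]]$ with $E^jJ\subseteq\varphi(J)$ were studied by Gabber--Li \cite{GaL}, and their use for Theorem \ref{A} goes back to \cite{CGM,Min}. Gabber--Li bound the constant terms of such an ideal logarithmically in $e$, but their bound for the power of $p$ lying in $J$, which Min uses, is at least linear. We do better because our ideals are also stable under differential operators. One of these is the operator of Bhatt--Lurie, Gao--Liu and Pham \cite{Bha,GL,Pham}, which already appears in \cite[\S3]{Min}. The main new point for Theorem \ref{B} is that $H^2_\syn$ is controlled by an ideal of the same kind.

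\section{Sheaves on the filtered prismatization}\label{sec-sheaves}

This section fixes notation and proves three lemmas needed for Theorem \ref{B}. Let $(\fS=W(k)[[u]],E)$ be the Breuil--Kisin prism attached to a uniformizer $\pi$. Put $X=\cO_K^{\cN}$ and $Y=\cO_K^{\Prism}$. The stack $\cO_K^{\mathrm{Syn}}$ is obtained by gluing two open immersions $\idR,\iHT:Y\to X$. So an $F$-gauge $N$ has an underlying crystal $\bN=\idR^*N=\iHT^*N$, and there is a fibre sequence
\begin{equation}\label{fibre}
R\Gamma_\syn(N)\to R\Gamma(X,N)\xrightarrow{\idR^*-\iHT^*}R\Gamma(Y,\bN).
\end{equation}
A \emph{crystal ideal} is a coherent ideal of $\cO_Y$; we identify it with its value on $\fS$. We use the following two known descriptions.

\medskip
\noindent\emph{The Breuil--Kisin chart} (\cite[Remarks 5.5.19 and 6.6.12]{Bha}, \cite[\S2.2]{Pen}). Let $R=\fS[x,t]/(xt-E)$, graded by $\deg x=1$ and $\deg t=-1$. Setting $t=1$ identifies its part of degree $i$ with $E^{\max\{i,0\}}\fS$. There is an affine flat cover $\rho:\mathrm{Spf}(R)/\mathbb G_m\to X$. Pullback is exact and faithful on coherent sheaves, and we write $\rho^*N=\bigoplus_i\Fil^iN$. The twist $N\tw i$ is defined by $\Fil^r(N\tw i)=\Fil^{r+i}N$, and $t$ descends to a map $N\tw{i+1}\to N\tw i$.

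The preimage of $\iHT(Y)$ is $\{x\neq0\}=\mathrm{Spf}\,\fS$, with its usual map to $Y$. The preimage of $\idR(Y)$ is $\{t\neq0\}=\mathrm{Spf}\,\fS$, with the usual map twisted by $\varphi$. The ideals $(p^r,\varphi(E)^r)R$ descend to $X$, since they are pulled back along the structure map $X\to Y$.

Let $T$ have weights in $[r_1,r_d]$ and Breuil--Kisin module $\fM$, with Frobenius $\Phi:\varphi^*\fM[1/E]\cong\fM[1/E]$. Then
\begin{equation}\label{nyg}
\Fil^iM(T)=\varphi^*\fM\cap\Phi^{-1}(E^i\fM).
\end{equation}
This equals $\varphi^*\fM$ for $i\leq r_1$ and $\Phi^{-1}(E^i\fM)$ for $i\geq r_d$. Also $\Fil^iM(T)/p^n$ embeds in $\varphi^*\fM/p^n$, so it has no $u$-torsion.

\medskip
\noindent\emph{The locus $t=0$} (\cite[\S\S2.1, 3.2]{Pham}, extending \cite[Proposition 5.3.7]{Bha}). This locus is $\mathbb A^1/(\mathbb G_a^\sharp\rtimes\mathbb G_m)$ over $\cO_K$. Coherent sheaves on it are finitely generated graded $\cO_K[x]$-modules $G$ with an $\cO_K$-linear operator $D$ of degree $-1$ such that
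\[Dx-xD=E'(\pi).\]
The operator $D$ generates the action of $\mathbb G_a^\sharp$. Hence it obeys the Leibniz rule on tensor products, and
\begin{equation}\label{HT}
R\Gamma(X,G)=[G^0\xrightarrow{D}G^{-1}].
\end{equation}
This applies to $\gr N:=N/tN$ and to $N[t]$, for any coherent $N$ on $X$.

\medskip
Call a coherent sheaf on $X$, $Y$ or $\cO_K^{\mathrm{Syn}}$ \emph{finite} if its pullback to the chart is killed by a power of $(p,u)$. A coherent $F$-gauge killed by a power of $p$ is finite exactly when its \'etale realization is zero.

\begin{lem}\label{basic}
\begin{enumerate}
\item For a finite sheaf on $Y$, the groups $H^0$ and $H^1$ are finite of the same order, and $H^{\geq2}=0$.
\item Let $N$ be finite on $X$. Then $R\Gamma(X,N\tw i)\cong R\Gamma(Y,\idR^*N)$ for $i\ll0$.
\item If moreover $D:\gr^iN\to\gr^{i-1}N$ is onto for all $i\leq-1$, then $H^1(X,N)\to H^1(Y,\idR^*N)$ is onto.
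\end{enumerate}
\end{lem}

\begin{proof}
(1) By d\'evissage we may assume that the sheaf is killed by $E$. Its direct image under $\iHT$ is then a union of coherent sheaves on $\{t=0\}$, on which $x$ is invertible. So the two terms of \eqref{HT} are finite of the same order.

(2) The direct image of $\idR^*N$ is $\varinjlim_{i\to-\infty}N\tw i$. Cohomology commutes with this colimit, as one sees on the \v Cech complex of $\rho$. Consider the exact sequences
\begin{equation}\label{tseq}
0\to N[t]\tw{i+1}\to N\tw{i+1}\xrightarrow{t}N\tw i\to(\gr N)\tw i\to0.
\end{equation}
The modules $N[t]$ and $\gr N$ vanish in low degrees. By \eqref{HT}, the outer terms are acyclic for $i\ll0$.

(3) For $i\leq-1$, the first term of \eqref{tseq} has no $H^2$ and the last term has no $H^1$. So $t$ is onto on $H^1$, and we conclude by (2).
\end{proof}

\begin{lem}\label{hull}
Let $N$ be finite on $X$, and let $L$ be a subset of $\Fil^jN$. There is a smallest coherent subsheaf $N'\subseteq N$ with $L\subseteq\Fil^jN'$. The map $D:\gr^iN'\to\gr^{i-1}N'$ is onto for all $i\leq j$.
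\end{lem}

\begin{proof}
Let $\Gamma=\rho^*\rho_*\cO$. Subsheaves of $N$ are the graded submodules $P\subseteq\rho^*N$ which the coaction sends into $\Gamma\otimes_RP$. We claim that $\Gamma/(p,u)^r$ is projective over $R/(p,u)^r$ for all $r$. Granting this, $\Gamma\otimes_R-$ commutes with arbitrary intersections of submodules of $\rho^*N$. So any intersection of subsheaves is a subsheaf, and $N'$ exists.

Let $Q$ be the perfectoid ring $\cO_K[\pi^{1/p^\infty}]^\wedge$. The flat cover $\rho_Q:Q^\cN\to X$ factors through $\rho$, by extension of scalars from $\fS$ to its completed perfection. That extension splits as a map of $\fS$-modules. Hence $\Gamma$ is a direct summand of $\Gamma_Q=\rho^*\rho_{Q*}\cO$.

The locus $u=0$ of the chart is $k^\cN$. We have $k^\cN\times_XQ^\cN=\bar Q^\cN$, where $\bar Q=Q/\pi=k[v^{1/p^\infty}]/(v)$. By \cite[Theorem 5.5.10]{Bha}, this is the Rees stack of the Nygaard filtration on
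\[A_{\mathrm{cris}}(\bar Q)=\widehat{\bigoplus}_{i\in\Z[1/p],\,i\geq0}W(k)\,e_i,\qquad e_i=v^i/\lfloor i\rfloor!.\]
Since $\varphi(e_i)$ is a unit multiple of $p^{\lfloor i\rfloor}e_{pi}$, the module $\Gamma_Q/(p,u)$ is free over $R/(p,u)$ on the $e_i$, placed in degrees $\lfloor i\rfloor$. A flat module which is free modulo a nilpotent ideal is free. This proves the claim.

Now put $G=\gr N'$, and let $G'\subseteq G$ be equal to $G^i$ in degrees $i\geq j$ and to $D^{j-i}G^j$ in degrees $i<j$. It is stable under $D$. It is stable under $x$, because $xD^r=D^rx-rE'(\pi)D^{r-1}$. Its preimage in $N'$ is therefore a subsheaf containing $L$. By minimality, $G'=G$.
\end{proof}

\begin{lem}\label{cd}
If $N$ is finite on $X$, then $H^2(X,N)=0$.
\end{lem}

\begin{proof}
By \eqref{HT} this holds for $t$-power torsion sheaves, so assume that $N$ is $t$-torsion free. A power of $E=xt$ kills $\rho^*N$, hence so does a power of $x$. Thus $\Fil^iN=0$ for $i\gg0$. The maps $H^2(X,N\tw{i+1})\to H^2(X,N\tw i)$ are onto by \eqref{tseq}. After twisting, we may therefore assume that $\Fil^iN=0$ for $i\geq-1$.

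Use \eqref{tseq} for all $i\leq-1$, together with \eqref{HT} and Lemma \ref{basic}(1),(2). We find that the groups $H^*(X,N)$ are finite and vanish in degrees $\geq3$. Their Euler characteristic is zero, since the differences of the lengths of $\gr^iN$ and $\gr^{i-1}N$ telescope. Clearly $H^0(X,N)\subseteq\Fil^0N=0$. So it suffices to show that $H^1(X,N)=0$.

By the Artin--Rees lemma, any extension of $\cO_X$ by $N$ is pulled back from an extension
\[0\to N\to\tilde N\to\bar\cO\to0,\qquad\bar\cO=\cO_X/(p^r,\varphi(E)^r),\]
for some $r$. Let $N'\subseteq\tilde N$ be the smallest subsheaf containing $\Fil^0\tilde N$. In degrees $\geq-1$, the sheaves $N'$, $\tilde N$ and $\bar\cO$ agree. Hence $\gr^{-1}N'=0$, and Lemma \ref{hull} gives $\gr^iN'=0$ for all $i<0$. So $\Fil^{-i}N'=t^i\Fil^0N'$ for $i\geq0$. As $t^i:\Fil^0\bar\cO\to\Fil^{-i}\bar\cO$ is bijective, $N'\to\bar\cO$ is an isomorphism. The extension splits.
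\end{proof}

\section{Ideals of bounded height}

The aim of this section is the following estimate.

\begin{prop}\label{ideal}
Let $J\subseteq\fS$ be a crystal ideal of finite colength. Let $\cJ\subseteq\cO_X$ be a coherent ideal, and regard $F^i=\Fil^i\cJ$ as a decreasing chain of ideals of $\fS$. Assume that
\begin{equation}\label{star}
E^jJ\subseteq F^j,\qquad F^0\subseteq\varphi(J)\fS.
\end{equation}
Then $p^{a_K(j)}\in J$. In cases (U) and (G) we also have $p^{s_K(j)}\in F^0$.
\end{prop}

Let $A=A_{\inf}$, which is faithfully flat over $\fS$ via $u\mapsto[\pi^\flat]$. Put
\[\mu_l=[\epsilon]^{1/p^l}-1,\qquad\xi_l=\mu_l/\mu_{l+1}.\]
Then $EA=\xi_0A$ and $\xi_l\equiv p\pmod{\mu_{l+1}}$. The first lemma is a variant of a standard argument; compare \cite[Lemma 4.26]{BMS} and \cite[\S3]{GaL}.

\begin{lem}\label{mu}
Under the assumptions of Proposition \ref{ideal}, we have $\mu_1^j\in JA$.
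\end{lem}

\begin{proof}
By \eqref{star}, $\xi_0^jJA\subseteq\varphi(JA)$. Iterating gives $(\xi_1\cdots\xi_l)^j\varphi^{-l}(JA)\subseteq JA$ for all $l$. Choose $r$ with $u^r\in J$. Then $\mu_1^j[\pi^\flat]^{r/p^l}\in JA$ for all $l$. But $A/JA$ is a finite successive extension of copies of $\cO_C^\flat/\pi^\flat$, where $C$ is the completion of $\bar K$. So none of its nonzero elements is killed by all the $[\pi^\flat]^{r/p^l}$.
\end{proof}

The next two lemmas differentiate $j$ times, first with $D$ and then with a Galois operator.

\begin{lem}\label{diff}
Let $\cJ'\subseteq\cO_X$ be a coherent ideal and $c\in\Z_p$. If $cE^j\in\Fil^j\cJ'$, then $cp^{\delta j}j!\in\Fil^0\cJ'$.
\end{lem}

\begin{proof}
It suffices to show that $cE^i\in\Fil^i\cJ'$ implies $cip^\delta E^{i-1}\in\Fil^{i-1}\cJ'$ for $i\geq1$. Replacing $\cJ'$ by $(\cJ':c)$, we may take $c=1$. The image of $\cJ'$ in $\gr\,\cO_X=\cO_K[x]$ is stable under $D$ and contains $x^i$. So it contains $iE'(\pi)x^{i-1}$, and $E'(\pi)$ divides $p^\delta$. Hence $ip^\delta E^{i-1}\in\Fil^{i-1}\cJ'+E^i\fS=\Fil^{i-1}\cJ'$.
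\end{proof}

\begin{lem}\label{gamma}
Let $\gamma$ be an automorphism of a $\Z_p$-algebra $B$. Let $\mu\in B$ be a nonzerodivisor with $\gamma(\mu)\equiv\chi\mu\pmod{\mu^2}$, where $\chi\in\Z_p$. Let $G^0\supseteq\cdots\supseteq G^j$ be ideals with $\mu^j\in G^j$ and $(\gamma-1)G^i\subseteq\mu G^{i-1}$. Then $\prod_{i=1}^j(\chi^i-1)\in G^0$.
\end{lem}

\begin{proof}
Suppose $c\mu^i\in G^i$ with $c\in\Z_p$. The element $\mu^{-1}(\gamma-1)(c\mu^i)$ lies in $G^{i-1}$, and is congruent to $c(\chi^i-1)\mu^{i-1}$ modulo $c\mu^i$. So $c(\chi^i-1)\mu^{i-1}\in G^{i-1}$. Now descend from $i=j$.
\end{proof}

\subsection{Unramified and cyclotomic fields}\label{cyc}

In case (U), let $q=[\epsilon]^{1/p}$ and let $\chi$ be a topological generator of $\Z_p^\times$. In case (C), let $q=[\epsilon]^{1/p^\nu}$ and $\chi=1+p^\nu$. In both cases
\begin{equation}\label{prod}
\sum_{i=1}^jv_p(\chi^i-1)=a_K(j).
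\end{equation}
Put $B=W(k)[[q-1]]\subseteq A$. Then $(B,\xi_0)$ is a prism over $\cO_K$, the map $B\to A$ is faithfully flat, and $\gamma:q\mapsto q^\chi$ is an automorphism of $B$ in $(\cO_K)_\Prism$.

\begin{proof}[Proof of Proposition \ref{ideal} in cases (U) and (C)]
The quotient $(B/\mu_1,p)$ is a prism over $\cO_K$ on which $\gamma$ is the identity. So $\gamma$ acts trivially on $\bN(B)/\mu_1$ for every coherent crystal $\bN$. Apply this to $J$, and let $J_B\subseteq B$ be the ideal defined by $J$. We get $(\gamma-1)J_B\subseteq\mu_1J_B$.

Since $J_BA=JA$, Lemma \ref{mu} gives $\mu_1^j\in J_B$. Lemma \ref{gamma}, with $\mu=\mu_1$ and all $G^i=J_B$, and \eqref{prod} give $p^{a_K(j)}\in J_B$. Hence $p^{a_K(j)}\in J$.

In case (U) we have $\delta=0$ and $p^{a_K(j)}E^j\in F^j$. So $p^{s_K(j)}\in F^0$ by Lemma \ref{diff}.
\end{proof}

\subsection{Arbitrary fields}

\begin{proof}[Proof of Proposition \ref{ideal} in case (G)]
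For $j=0$, Lemma \ref{mu} gives $J=F^0=\fS$. So assume $j\geq1$, and put
\[c=(\delta+2)j+v_p(j!),\qquad m=\nu+1.\]

\noindent\emph{Step 1: we have $(E^j,p^c)J\subseteq F^0$.} Since $p\in(\xi_0,\mu_1)$, Lemma \ref{mu} and faithful flatness give
\begin{equation}\label{comax}
p^{2j}\in J+E^j\fS.
\end{equation}
So $p^{2j}E^j$ lies in $F^j+E^{2j}\fS$, which is $\Fil^j$ of the ideal $\cJ+(t^j)$. By Lemma \ref{diff}, $p^c\in F^0+E^j\fS$. Multiply by $J$ and use $E^jJ\subseteq F^0$.

\medskip
\noindent\emph{Step 2: we have $p^{c+mj}\mu_{m+1}^j\in JA$.} By Step 1, $(\xi_0^j,p^c)JA\subseteq\varphi(JA)$. Iterating, we obtain
\[\prod_{l=1}^m(\xi_l^j,p^c)\cdot\varphi^{-m}(JA)\subseteq JA.\]
Put $P_l=\xi_1\cdots\xi_m/\xi_l$ for $1\leq l\leq m$. By Lemma \ref{mu}, $p^cP_l^j\mu_{m+1}^j\in JA$. It remains to show that $p^{mj}\in(P_1^j,\ldots,P_m^j)$.

The $\xi_l$ are distinct cyclotomic polynomials in $y=[\epsilon]^{1/p^{m+1}}$. Partial fractions give $1=\sum_lb_lP_l^j$ in $\Q_p[y]$, where $\deg b_l<\deg\xi_l^j$ and $b_l$ inverts $P_l^j$ modulo $\xi_l^j$. Put
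\[\Lambda=\Z_p[y]/\xi_l^j,\qquad\Lambda'=\Lambda[\xi_l/p]\subseteq p^{1-j}\Lambda.\]
The element $\xi_l/p$ is nilpotent in $\Lambda'$. For $l'<l$ we have $\xi_{l'}\equiv p\pmod{\xi_l}$, so $\xi_{l'}$ is $p$ times a unit of $\Lambda'$. The product $\xi_{l+1}\cdots\xi_m$, which is empty if $l=m$, divides $\mu_{l+1}$. So it divides $p-\xi_l$, which is also $p$ times a unit. Thus $P_l$ divides $p^{m-1}$ in $\Lambda'$. It follows that $p^{mj}b_l\in\Z_p[y]$, as needed.

\medskip
\noindent\emph{Step 3: the crystal ideal $J'=(J:p^{c+mj})$ contains $p^jj!$.} By Step 2 and flatness, $\mu_{m+1}^j\in J'A$. Write $J'+(p)=(p,u^d)$. Comparing valuations in $\cO_C^\flat$ gives $d/e\leq j/(p^m(p-1))$, so $pd\leq j$. By Weierstrass preparation, $J'$ contains a monic polynomial $f$ of degree $d$.

Let $S$ be the $p$-completed divided power envelope of $(E)$ in $\fS$, and let $S\tw z$ be the $p$-completed divided power polynomial ring over it. With $\varphi(u+z)=(u+z)^p$, the pair $(S\tw z,p)$ is a prism. Consider the two maps of prisms $\fS\to S\tw z$ given by $g\mapsto\varphi(g)(u)$ and $g\mapsto\varphi(g)(u+z)$. They agree modulo $p$, so they are morphisms to the same object of $(\cO_K)_\Prism$. As $J'$ is a crystal ideal, we get
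\[\varphi(f)(u+z)\in\varphi(J')S\tw z.\]
The coefficient of $z^{pd}/(pd)!$ is $(pd)!$. Therefore $j!\in\varphi(J')S$.

The ring $\bar A=A/\mu_m^j$ is $p$-torsion free and $p$-complete, and $\mu_1^j=0$ in it. So $\bar A'=\bar A[\mu_1/p]$ lies between $\bar A$ and $p^{-j}\bar A$, and is $p$-complete. Since $\xi_0\equiv p\pmod{\mu_1}$, we have $E\in p\bar A'$. Hence $\fS\to\bar A'$ extends to $S$, and $p^jj!\in\varphi(J')\bar A$. As $\mu_m^j\in\varphi(J')A$, this gives $p^jj!\in\varphi(J')A$. Applying $\varphi^{-1}$, we get $p^jj!\in J'A\cap\fS=J'$.

\medskip
\noindent\emph{Step 4: conclusion.} We have shown that $p^a\in J$ for $a=c+mj+j+v_p(j!)=a_K(j)$. By \eqref{comax} and Step 1, $p^{a+2j}\in p^aJ+E^jJ\subseteq F^0$.
\end{proof}

\section{Extensions and morphisms}

Here we prove Theorems \ref{A} and \ref{C}. We view $H^1_\syn(M(T))$ as a subgroup of $H^1_f(K,T)$, by \cite[Theorem 1]{Min}.

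\begin{proof}[Proof of Theorem \ref{A}]
Let $\kappa\in H^1_f(K,T)$ be the class of a crystalline extension $0\to T\to\tilde T\to\Z_p\to0$. The sequence of Breuil--Kisin modules $0\to\fM\to\tilde\fM\to\fS$ is exact, and the image $J$ of the last map has finite colength \cite[Proposition 3.4]{CGM}. By \eqref{nyg}, the sequence $0\to M(T)\to M(\tilde T)\to\cO$ is exact as well. Let $\cJ\subseteq\cO$ be the image of its last map, and put $F^i=\Fil^i\cJ$.

The weights of $\tilde T$ are $\leq j$, so $F^j=E^jJ$. Moreover $F^0$ lies in the image of $\varphi^*\tilde\fM$, which is $\varphi(J)\fS$. Thus \eqref{star} holds. We claim that $p^s\in F^0$, where $s=s_K(j)$. In cases (U) and (G) this is Proposition \ref{ideal}.

In case (C), use the notation of \S\ref{cyc}. Let $P$ be the value on $B$ of the $F$-crystal of $\tilde T$. Put $P^i=\varphi^*P\cap\Phi^{-1}(\xi_0^iP)$, and let $G^i\subseteq B$ be the image of $P^i$. Such intersections commute with flat base change, so $G^iA=F^iA$. In particular $\mu_0^j=\xi_0^j\mu_1^j\in G^j$, by Lemma \ref{mu}.

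We saw that $\gamma$ is trivial on $P/\mu_1$. In case (C) it is also trivial on $B/\mu_0$, hence on $\varphi^*P/\mu_0$. As $\mu_1$ is prime to $\xi_0$ in $B$, we obtain
\[(\gamma-1)P^i\subseteq\mu_0\varphi^*P\cap P^i=\mu_0P^{i-1}.\]
So Lemma \ref{gamma} applies with $\mu=\mu_0$. By \eqref{prod} it gives $p^s\in G^0$, and the claim follows.

We now know that $p^s\cO\subseteq\cJ$. The preimage of $p^s\cO\cong\cO$ in $M(\tilde T)$ is an extension of $\cO$ by $M(T)$. Its \'etale realization has class $p^s\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A morphism with zero \'etale realization has finite image. This image is zero, because $\Fil^iM(T_2)/p^n$ has no $u$-torsion. This proves uniqueness.

Put $H=\mathrm{Hom}(T_1,T_2)$ and $\bar f=f\bmod p^n$. Let $\beta_r:H^0(K,H/p^r)\to H^1(K,H)$ be the connecting map. The class $\beta_{n+s}(f)$ is torsion, so it lies in $H^1_f(K,H)$. By Theorem \ref{A},
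\[\beta_n(\bar f)=p^s\beta_{n+s}(f)\in H^1_\syn(M(H))[p^n].\]
So $\beta_n(\bar f)$ is the boundary of some $g\in H^0_\syn(M(H)/p^n)$. The \'etale realization of $g$ differs from $\bar f$ by an element coming from $H^0(K,H)=H^0_\syn(M(H))$. After correcting $g$, we may assume that it realizes $\bar f$.

The evaluation pairing of $F$-crystals respects the saturated Nygaardian filtrations, which define the reflexive $F$-gauges \cite[\S6.6]{Bha}. It therefore gives a map $M(H)\otimes M(T_1)\to M(T_2)$. Pairing with $g$ yields the required morphism.
\end{proof}

\section{Congruences of syntomic cohomology}

This section proves Theorem \ref{B}. We start from the following result of Pentland.

\begin{thm}[{\cite[Lemma 4.11, Proposition 4.12]{Pen}; see \cite[Theorem 2.1, Proposition 2.2]{Min}}]\label{pen}
Let $M$ be a reflexive $F$-gauge. Then $H^i_\syn(M)=0$ for $i\geq3$. The group $H^2_\syn(M)$ is killed by a power of $p$, and is zero if all weights of $M$ are $\geq0$.
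\end{thm}

We first bound $H^2_\syn$ for finite $F$-gauges.

\begin{prop}\label{H2}
Let $N$ be a finite $F$-gauge with $\gr^iN=0$ for $i<-j-1$. Then $H^2_\syn(N)$ is finite and is killed by $p^{a_K(j)}$.
\end{prop}

\begin{proof}
By \eqref{fibre} and Lemma \ref{cd}, there is an exact sequence
\[H^1(X,N)\xrightarrow{\idR^*-\iHT^*}H^1(Y,\bN)\xrightarrow{\partial}H^2_\syn(N)\to0.\]
Finiteness follows from Lemma \ref{basic}(1).

Call a crystal ideal $J$ \emph{negligible} if $\partial$ kills the image of $H^1(Y,J\bN)$. By Lemma \ref{basic}(1), $H^1(Y,-)$ is right exact on finite sheaves. So a sum of negligible ideals is negligible, and there is a largest one, $J$. It contains the annihilator of $\bN$, hence has finite colength. Any power of $p$ in $J$ kills $H^2_\syn(N)$. By Proposition \ref{ideal}, it is enough to find an ideal $\cJ$ satisfying \eqref{star}.

Let $\cI\subseteq\cO_X$ be the annihilator of $N$. Apply Lemma \ref{hull} to $\cO_X/\cI$. We get a smallest coherent ideal $\cJ\supseteq\cI$ with $E^jJ\subseteq\Fil^j\cJ$. The kernel of $\cO_X\to(\iHT)_*(\cO_Y/J)$ has these two properties. Hence
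\begin{equation}\label{HTside}
\iHT^*\cJ\subseteq J.
\end{equation}

Put $N'=\cJ N$. We claim that $D:\gr^iN'\to\gr^{i-1}N'$ is onto for $i\leq-1$. The sheaf $\gr N'$ is a quotient of $G\otimes\gr N$, where $G=\gr(\cJ/\cI)$. So consider an element $g\otimes y$ with $g\in G^r$, $y\in\gr^lN$ and $r+l\leq-2$. We show by induction on $l$ that it lies in the image of $D$. If $l<-j-1$, then $y=0$. Otherwise $r\leq j-1$, so $g=Dg'$ by Lemma \ref{hull}. Then
\[g\otimes y=D(g'\otimes y)-g'\otimes Dy,\]
and the induction hypothesis applies to the last term. This proves the claim.

By Lemma \ref{basic}(3), every class in $H^1(Y,\idR^*N')$ has the form $\idR^*\kappa$ with $\kappa\in H^1(X,N')$. Mapping to $N$, we find $\partial(\idR^*\kappa)=\partial(\iHT^*\kappa)$. The right side is zero by \eqref{HTside}. So $\idR^*\cJ$ is negligible, and is therefore contained in $J$. On the chart this gives $\Fil^0\cJ\subseteq\varphi(J)\fS$, which completes \eqref{star}.
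\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(2) Write $M=M(T)$, with weights in $[r_1,r_d]$ and $r_1\geq-j-1$. Choose $m\geq1$ with $p^mH^2_\syn(M)=0$. Choose a multiple $w$ of $(p-1)p^m$ with $w\geq\max\{r_d-r_1,-r_1\}$, and put $M'=M(T(-w))$.

We have $T(-w)/p^m\cong T/p^m$, and $\mathrm{Hom}(T(-w),T)$ has weights $\leq0$. As $s_K(0)=0$, Theorem \ref{C} realizes this isomorphism by a map $M'/p^m\to M/p^m$. Its kernel and cokernel are finite. The kernel has no $u$-torsion, so it is zero. We obtain an exact sequence
\[0\to M'/p^m\to M/p^m\to\bar M\to0\]
with $\bar M$ finite. By Theorem \ref{pen}, $H^2_\syn(M'/p^m)=0$. Hence
\[H^2_\syn(M)=H^2_\syn(M/p^m)\hookrightarrow H^2_\syn(\bar M).\]
By \eqref{nyg}, $\gr^i\bar M=0$ for $i<-j-1$. So Proposition \ref{H2} shows that $H^2_\syn(M)$ is finite and killed by $p^a$. The same holds for $N$.

For each $r$ there is an exact sequence
\[0\to H^1_\syn(N)/p^r\to H^1_\syn(N/p^r)\to H^2_\syn(N)[p^r]\to0.\]
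Reduction from $r=n+a$ to $r=n$ induces multiplication by $p^a$ on the right-hand terms, and this is zero. Therefore
\[H^1_\syn(N)/p^n=\mathrm{Im}\big(H^1_\syn(N/p^{n+a})\to H^1_\syn(N/p^n)\big),\]
and likewise for $M$. The right side is a functor of $N/p^{n+a}$. This gives $f_\alpha$.

(1) Every complex of $\Z_p$-modules is quasi-isomorphic to the sum of its shifted cohomology groups. So, non-canonically,
\[H^1_\syn(M/p^n)\cong H^1_\syn(M)/p^n\oplus H^2_\syn(M)[p^n].\]
Since $H^2_\syn(M)$ is finite, the last summand is isomorphic to $H^2_\syn(M)/p^n=H^2_\syn(M/p^n)$. All these groups are finite, as $H^1_\syn(M)\subseteq H^1(K,T)$ is finitely generated. By cancellation for finite abelian groups, $M/p^n$ determines the isomorphism class of $H^1_\syn(M)/p^n$.
\end{proof}

\section{Extremal examples}

It remains to prove Theorem \ref{D}. All three counterexamples come from one kind of lattice.

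\begin{dfn}
Let $b\geq1$. A \emph{pair of type $(j,b)$} consists of a crystalline lattice $L$ and a vector $y\in L\setminus pL$ such that
\begin{enumerate}
\item the weights of $L$ lie in $[0,j]$, and all Frobenius slopes of $D_{\mathrm{cris}}(L[1/p])$ are positive;
\item $y$ is $G_K$-invariant modulo $p^bL$.
\end{enumerate}
\end{dfn}

\subsection{Construction of the lattices}

\begin{lem}\label{seed}
If $e$ divides $p-1$, there is a pair of type $(\frac{p-1}e,1)$. If $e\geq p-1$, there is a pair of type $(1,\nu)$.
\end{lem}

\begin{proof}
In the first case, $\Z_p(-\frac{p-1}e)$ is unramified modulo $p$. So one of its unramified twists is trivial modulo $p$.

In the second case $\nu\geq1$ and $e\geq p^{\nu-1}(p-1)$. We use the classification of \cite[Theorem 2.3.5]{Kis}, extended to $p=2$ in \cite{Lau}. It is an anti-equivalence between commutative finite flat $p$-group schemes over $\cO_K$ and $p$-power torsion Breuil--Kisin modules of height $\leq1$ without $u$-torsion. It sends $\Z/p^\nu$ to $\fS/p^\nu$.

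Let $\mathfrak N\subseteq\fS/p^\nu$ be generated by $g_i=p^iu^{p^{\nu-1-i}}$ for $0\leq i<\nu$, and put $g_\nu=0$. For $0\leq i<\nu$ we have
\[\varphi(g_i)=u^{(p-1)p^{\nu-1-i}}g_i,\qquad\varphi(g_{i+1})=pg_i.\]
So $\mathfrak N$ is stable under $\varphi$, and $\mathfrak N/\fS\varphi(\mathfrak N)$ is killed by $(p,u^e)$, hence by $E$. Let $\mathcal H$ be the group scheme attached to $\mathfrak N$. It is connected, because $\varphi$ is topologically nilpotent on $\mathfrak N$. The inclusion of $\mathfrak N$ gives a map $\Z/p^\nu\to\mathcal H$. This is an isomorphism on generic fibres, since the inclusion is one after inverting $u$.

By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM}, $\mathcal H$ embeds in a $p$-divisible group $\mathcal G$. Passing to the connected component, we may take $\mathcal G$ connected. Let $L$ be the $\Z_p$-dual of $T_p(\mathcal G/\mathcal H)$. Let $y\in L$ lift the equivariant surjection $T_p(\mathcal G/\mathcal H)\to\mathcal H(\bar K)=\Z/p^\nu$. Then $(L,y)$ has type $(1,\nu)$.
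\end{proof}

Tensor powers would multiply both entries of the type by the same integer. Using binomial polynomials instead gains the factorial.

\begin{lem}\label{binom}
If there is a pair of type $(d,c)$, then there is one of type $(dl,\,cl+v_p(l!))$ for every $l\geq1$.
\end{lem}

\begin{proof}
Let $(L,y)$ have type $(d,c)$. Choose a linear form $\lambda:L\to\Z_p$ with $\lambda(y)=1$. The function $\phi(g)=\lambda(gy)$ on $G_K$ takes values in $1+p^c\Z_p$.

Let $G_K$ act on the space $C(G_K,\Q_p)$ of continuous functions by right translation. Let $V'$ be the sum, over $1\leq r\leq l$, of the images of the equivariant maps
\[L[1/p]^{\otimes r}\to C(G_K,\Q_p),\qquad w\mapsto\big(g\mapsto\lambda^{\otimes r}(gw)\big).\]
Then $V'$ is crystalline, with weights in $[0,dl]$ and positive slopes. It contains $\phi,\ldots,\phi^l$. Put
\[L'=V'\cap C(G_K,\Z_p),\qquad Q(Z)=\prod_{i=0}^{l-1}(Z-1-ip^c),\qquad y'=Q(\phi)-Q(0)\in L'.\]
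We have $Q(\phi)=p^{cl}\,l!\binom{(\phi-1)/p^c}{l}$, and $Q(0)$ is a unit. So $y'$ is congruent modulo $p^{cl}l!$ to a constant function with unit value. Hence $(L',y')$ has the required type.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem \ref{D}]
We may assume $b\geq1$. By Lemmas \ref{seed} and \ref{binom}, there is a pair $(L,y)$ of type $(j,b)$. Put $V=L[1/p]$. As the slopes are positive, the inertia invariants $V^{I_K}$ vanish. For the same reason, $\varphi$ is topologically nilpotent on the Breuil--Kisin module of $L$. Hence
\begin{equation}\label{noH0}
H^0_\syn(M(L)/p^r)=0\qquad\text{for all }r\geq1.
\end{equation}
Fix $n\geq1$ and put $m=n+b-1$. It suffices to show that each theorem fails with the constant $b-1$.

\medskip
\noindent\emph{Theorem \ref{A}.} By \eqref{noH0}, $H^1_\syn(M(L))$ is torsion free. So the torsion subgroup $(V/L)^{G_K}$ of $H^1_f(K,L)$ injects into the cokernel. It contains $p^{-b}y$, which has order $p^b$.

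\medskip
\noindent\emph{Theorem \ref{C}.} Take $T_1=T_2=\Z_p\oplus L$. The formula $(c,w)\mapsto(c,w+cp^{n-1}y)$ defines an equivariant automorphism of $T_1/p^m$. Its component $\Z/p^n\to L/p^n$ is nonzero. By \eqref{noH0}, this component does not come from a map of $F$-gauges.

\medskip
\noindent\emph{Theorem \ref{B}(2).} The group $(V/L)^{I_K}$ is finite. Choose a finite unramified extension $K'/K$ such that $G_{K'}$ acts trivially on it. Let $\eta:G_{K'}\to\Z_p$ be an unramified surjection, and put $\psi=(1+p^m)^\eta$. Then $L(\psi)/p^m=L/p^m$. We claim that
\begin{equation}\label{differ}
H^1_f(K',L)/p^n\neq H^1_f(K',L(\psi))/p^n\quad\text{inside }H^1(K',L/p^n).
\end{equation}

The weights of $V$ are $\geq0$ and $V^{G_{K'}}=0$, so $H^1_f(K',L)$ is torsion \cite[Corollary 3.8.4]{BK}. Hence the left side of \eqref{differ} is killed by the map to $H^1(K',V/L)$ induced by $p^{-n}:L/p^n\to V/L$. On the other hand, $g\mapsto p^{-b}(\psi(g)gy-y)$ is a cocycle with values in $L(\psi)$. Its class is torsion, so it lies in $H^1_f(K',L(\psi))$. Modulo $p^n$ the cocycle equals
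\[p^{-b}(gy-y)+p^{n-1}\eta(g)y.\]
Its image in $H^1(K',V/L)$ is thus inflated from the nonzero homomorphism $\eta\cdot p^{-1}y:G_{K'}/I_K\to(V/L)^{I_K}$. Inflation is injective, so \eqref{differ} follows.

Let $U_1,U_2$ be the unramified lattices induced from the characters $1,\psi$ of $G_{K'}$, so that $U_1/p^m=U_2/p^m$. Put $T_i=(L\otimes U_i)^\vee(1)$. These lattices have weights in $[-j-1,-1]$. By \eqref{nyg}, $M(T_i)=M(L^\vee(1))\otimes M(U_i^\vee)$. Theorem \ref{C} with $j=0$, applied to the $U_i^\vee$, therefore gives an isomorphism
\[\alpha:M(T_1)/p^m\xrightarrow{\sim}M(T_2)/p^m\]
realizing the identification $T_1/p^m=T_2/p^m$.

Suppose that $f_\alpha$ exists. It is injective, hence bijective by Theorem \ref{B}(1). Theorem \ref{A} with $j=0$ gives $H^1_\syn(M(T_i))=H^1_f(K,T_i)$. So the subgroups $H^1_f(K,T_i)/p^n$ of $H^1(K,T_1/p^n)$ coincide. Their annihilators under local Tate duality are the groups $H^1_f(K,L\otimes U_i)/p^n$; see \cite[Proposition 3.8]{BK} and \cite[Proposition 1.4.3]{Rub}. By Shapiro's lemma, these are the two sides of \eqref{differ}. This is a contradiction.
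\end{proof}

\end{document}
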